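\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
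\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title{The periodic table of topological insulators from a single kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourne, Carey and Rennie realised the periodic table of topological insulators
and superconductors as the Kasparov product of a class built from the Hamiltonian
and its symmetries with the spectral triple of the position operators. We give a
short proof of this theorem, in which the product is computed with bounded
operators and for all ten symmetry types at once. The product is the Clifford
module given by the kernel of the sum of the flattened Hamiltonian and the Dirac
phase. We also show that every value in the table is taken by a
nearest-neighbour Hamiltonian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Kitaev's periodic table \cite{Kitaev} attaches the group $KO_{n-d}(\R)$ or
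$K_{n-d}(\C)$ to a gapped system of dimension $d$ and symmetry type $n$. The main
theorem of Bourne, Carey and Rennie \cite[\S\S3.4--3.5]{BCR} explains the table as
an index pairing. The Hamiltonian $H$ gives a Kasparov class over the observable
algebra $A$, the position operators give a spectral triple $\lambda$, and the
invariant is the image of these two classes under the product
$$
 KKO(C\ell_{n,0},A)\times KKO(A\hot C\ell_{0,d},\R)\to KKO(C\ell_{n,d},\R)\cong KO_{n-d}(\R)
$$
or its complex analogue. The product is computed as the Clifford module formed by
the kernel of a Fredholm operator.

In this paper we prove the theorem in the explicit form
\begin{equation}\label{eq:intro}
 [H]\hot_A[\lambda]=\big[\Ker\big(\sgn(H)\otimes\epsilon+F\big)\big],\qquad d\geq1,
\end{equation}
where $F$ is the phase of the Dirac-type operator of $\lambda$ and $\epsilon$ is
its grading. The proof rests on one identity. If $e$ and $F$ are anti-commuting
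involutions, then for any operator $h$,
\begin{equation}\label{eq:identity}
 e(h+e)+F(h-e)=(e+F)(h+F).
\end{equation}
We take $h$ to be the flattened Hamiltonian and $e$ an on-site reference
Hamiltonian. The left-hand side of \eqref{eq:identity} is then, up to weights, an
operator representing the Kasparov product. On the right-hand side $e+F$ is
invertible, which leaves the kernel in \eqref{eq:intro}.

The argument of \cite{BCR} builds a module over a crossed product $A\rtimes G$,
equips it with Clifford generators chosen type by type, and separates the
symmetries that commute with $H$ from those that do not. It then forms an
unbounded product using a connection and appeals to Kucerovsky's criterion. We
need none of these steps. The symmetry types are distinguished only once, to
identify a finite-dimensional algebra, and no smoothness is required of $H$.

Our cycle for $[H]$ is more general than the cycles of \cite{BCR}, which are
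projective modules with the zero operator. Every cycle of that kind is a special
case of ours, so the product formula of \cite{BCR} follows for the modules used
there (Corollary \ref{cor:projective}). The extra generality is needed if the
pairing is to take all the values in the table: for sublattice symmetry, a cycle
with zero operator always has class zero (Remark \ref{rem:vanishing}).

\subsection{Outline of the paper}
Section \ref{sec:review} describes earlier work and what we take from it.
Section \ref{sec:bulk} contains the proof, whose core is Lemmas \ref{lem:product}
and \ref{lem:kernel}. In Section \ref{sec:applications} we compute examples and
prove the additional statement that the pairing is onto. The general facts of
Kasparov theory that we quote are stated in the appendix as (K1)--(K4).

\section{Review}\label{sec:review}

\subsubsection*{Symmetries and Clifford algebras (Freed--Moore, Thiang)}
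The passage from the ten symmetry types to Clifford algebras is worked out in
\cite{FM,Thiang}. Proposition \ref{prop:symmetry} is their result, and we include
its short proof for completeness.

\subsubsection*{The class of a Hamiltonian (Kellendonk, Bourne--Kellendonk--Rennie)}
Kellendonk \cite{Kellendonk} assigns a van Daele class to a gapped Hamiltonian
together with a reference Hamiltonian. Pairings of such classes with $\lambda$ are
considered in \cite{BKR}. In \cite{Cayley} the van Daele class is turned into an
unbounded Kasparov module by the Cayley transform $e(h+e)(h-e)^{-1}$, and
sufficient conditions are given for computing products with it. See also
\cite{BCDR}. Up to Clifford conventions, the cycle of Proposition \ref{prop:cycle}
is the bounded transform of this module. We construct it directly from the
relations $a^2+b^2=1$ and $ab=-ba$, which are familiar from the work of Avron,
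Seiler and Simon on pairs of projections \cite{ASS}. We do not use van Daele
$K$-theory or the isomorphism theorem of \cite{Cayley}.

\subsubsection*{Index formulas (Grossmann--Schulz-Baldes, Katsura--Koma and others)}
Kernel formulas for the strong invariants are obtained in \cite{GSB,KK} by
examining the combinations of symmetry type and dimension in turn. A $KO$-valued
index $[\Ker(J_0+J_1)]$ for Fredholm pairs of complex structures is introduced in
\cite{BCLR}, and the right-hand side of \eqref{eq:intro} is a self-adjoint version
of this index. The operator in \eqref{eq:intro} is also a flattened form of the
spectral localiser of Loring and Schulz-Baldes \cite{LSB}, whose real cases are
treated in \cite{DSB}. Van den Dungen \cite{vdD} derives the complex localiser from
an unbounded Kasparov product.

The shape of the product operator in Lemma \ref{lem:product} is classical, compare
\cite[Proposition 18.10.1]{Blackadar}. Our contribution is the exact computation of
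its kernel by \eqref{eq:identity}. To our knowledge the resulting formula
\eqref{eq:intro} for the Kasparov product has not appeared before.

\subsubsection*{Lattice models (Prodan--Schulz-Baldes, Joseph--Meyer)}
The Hamiltonians of Section \ref{subsec:onto} are the usual lattice Dirac models
\cite{PSB}. Joseph and Meyer \cite{JM} compute their real $K$-theory classes by
viewing them as pull-backs of the Bott element, and we use the same idea. Like
\cite{BCR}, we do not address the homotopy classification of Hamiltonians, for
which see \cite{CS}.

\section{Bulk theory}\label{sec:bulk}

\subsection{Symmetry types and graded algebras}
We consider Hamiltonians $H$ on $\ell^2(\Z^d,\C^N)$ with a spectral gap at the Fermi
level $0$. A symmetry type consists of a subgroup $G\subset\{1,T,C,S=CT\}$ and a sign
for each of $T$ and $C$ that belongs to $G$. Time reversal and charge conjugation
act site by site through anti-unitaries $R_T,R_C$ of $\C^N$, whose squares are these
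signs. Sublattice symmetry acts through a unitary $R_S$, which is a multiple of
$R_CR_T$ when both are present and has square $1$ otherwise. For the elements of $G$
we require
\begin{equation}\label{eq:symmetry}
 R_TH=HR_T,\qquad R_CH=-HR_C,\qquad R_SH=-HR_S.
\end{equation}

Let $\F=\R$ if $G$ contains $T$ or $C$, and $\F=\C$ otherwise. All algebras, tensor
products and $KK$-groups are taken over $\F$, so $KK$ means $KKO$ when $\F=\R$. The
Clifford algebra $C\ell_{r,s}$ has $r+s$ anti-commuting odd unitary generators, $r$ of
square $1$ and $s$ of square $-1$. Over $\C$ it is $\C\ell_{r+s}$. We write $V$ for
$\C^N$ viewed as a Hilbert space over $\F$, and $\ell^2=\ell^2(\Z^d,\F)$, so that
$\ell^2(\Z^d,\C^N)=V\otimes\ell^2$.

Given a representation of a $\Z_2$-graded algebra $B$, we call an operator
\emph{compatible} if it commutes with the even elements of $B$ and anti-commutes with
the odd ones.

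\begin{prop}[\cite{FM,Thiang}]\label{prop:symmetry}
Fix a symmetry type, and let $B$ and $n$ be as in Table \ref{table}. After a change of
phase, symmetry operators of this type amount to a unital $*$-representation of $B$ on
$V$. An $\F$-linear operator $H$ is complex-linear and satisfies \eqref{eq:symmetry} if
and only if it is compatible. The algebra $B$ is graded Morita equivalent to
$C\ell_{n,0}$.
\end{prop}
\begin{proof}
If $G$ is trivial then $B=\C$. If $G=\{1,S\}$ then $R_S$ is the generator of $\C\ell_1$.

If $C\in G$ we take the generators $R_C$ and $iR_C$. If also $T\in G$, we multiply $R_T$
by a phase so that it commutes with $R_C$, and we add the generator $iR_CR_T$. These
operators anti-commute and have squares $R_C^2$, $R_C^2$ and $-R_C^2R_T^2$. Conversely,
from such generators $\kappa_j$ we recover $R_C=\kappa_1$, $i=\kappa_2\kappa_1^{-1}$ and
$R_T=\kappa_2^{-1}\kappa_3$. In particular $R_C$ is odd, while $i$ and $R_T$ are even.

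If $G=\{1,T\}$, the anti-commuting even generators $i$ and $R_T$ give $M_2(\R)$ or $\HH$.
We have $\HH\otimes C\ell_{1,1}\cong C\ell_{4,0}$, with generators $1\otimes\gamma$,
$\mathbf i\otimes\rho$, $\mathbf j\otimes\rho$, $\mathbf k\otimes\rho$, where $\gamma^2=1$
and $\rho^2=-1$. The values of $n$ now follow from (K3).
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|c|c|cccc}
Generators of $G$ & $R_C^2$ & $R_T^2$ & $B$ & $n$ & $d=0$ & $d=1$ & $d=2$ & $d=3$\\ \hline
$T$   &      & $+1$ & $M_2(\R)$     & 0 & $\Z$   & 0      & 0      & 0\\
$C,T$ & $+1$ & $+1$ & $C\ell_{2,1}$ & 1 & $\Z_2$ & $\Z$   & 0      & 0\\
$C$   & $+1$ &      & $C\ell_{2,0}$ & 2 & $\Z_2$ & $\Z_2$ & $\Z$   & 0\\
$C,T$ & $+1$ & $-1$ & $C\ell_{3,0}$ & 3 & 0      & $\Z_2$ & $\Z_2$ & $\Z$\\
$T$   &      & $-1$ & $\HH$         & 4 & $\Z$   & 0      & $\Z_2$ & $\Z_2$\\
$C,T$ & $-1$ & $-1$ & $C\ell_{0,3}$ & 5 & 0      & $\Z$   & 0      & $\Z_2$\\
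$C$   & $-1$ &      & $C\ell_{0,2}$ & 6 & 0      & 0      & $\Z$   & 0\\
$C,T$ & $-1$ & $+1$ & $C\ell_{1,2}$ & 7 & 0      & 0      & 0      & $\Z$\\ \hline\hline
none  &      &      & $\C$          & 0 & $\Z$   & 0      & $\Z$   & 0\\
$S$   &      &      & $\C\ell_1$    & 1 & 0      & $\Z$   & 0      & $\Z$
\end{tabular}
\medskip
\caption{The algebras $B$, with $M_2(\R)$ and $\HH$ trivially graded, and the groups
$KO_{n-d}(\R)$ or $K_{n-d}(\C)$ for $d\leq3$. The real entries with $n-d=4$ are often
written $2\Z$.}\label{table}
\end{table}

From now on $B$ may be any finite-dimensional graded $C^*$-algebra over $\F$,
represented unitally on a finite-dimensional Hilbert space $V$.

\begin{assumption}\label{assumption}
The observable algebra $A$ is a separable, unital and trivially graded $C^*$-algebra
over $\F$. It is represented unitally on $\ell^2$, and a dense $*$-subalgebra $\calA$
acts by operators of finite hopping range. The Hamiltonian $H\in\End(V)\otimes A$ is
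self-adjoint, invertible and compatible. We fix a \emph{reference}, that is, a
compatible self-adjoint unitary $e\in\End(V)$.
\end{assumption}

This covers the setting of \cite{BCR}. There the entries of $H$ lie in $C^*(\Z^d)$ if an
anti-linear symmetry is present, and in a noncommutative torus otherwise. In that
setting a reference always exists. If $B$ is trivially graded, we take $e=1$. If
$A=C^*(\Z^d)$, we apply the trivial character of $\Z^d$ to $\sgn(H)$. If $G=\{1,S\}$ and
$A$ has a tracial state, then $\sgn(H)R_S\sgn(H)=-R_S$ forces $\Tr R_S=0$, and we let $e$
exchange the two eigenspaces of $R_S$.

\subsection{The Kasparov module of a Hamiltonian}
Let $E=V\otimes A$, a free Hilbert $A$-module, and put
$$
 h=\sgn(H),\qquad a=\tfrac12(h-e),\qquad b=\tfrac12(h+e).
$$
These operators are self-adjoint and compatible, and $h^2=e^2=1$ gives
\begin{equation}\label{eq:ab}
 a^2+b^2=1,\qquad ab=-ba.
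\end{equation}
Hence $|a|$ commutes with $b$, with $e=b-a$ and with $B$. The submodule
$$
 Y=\ol{aE}=\ol{|a|E}=\ol{|a|^{1/2}E}
$$
is therefore invariant under all these operators, and we grade it by $e$. The map
$|a|\xi\mapsto a\xi$ preserves inner products, so it extends to a unitary $s$ of $Y$, the
sign of $a$. The defining formula shows that $s^2=1$, that $s$ is compatible, and that it
commutes with $a$ and anti-commutes with $b$.

\begin{prop}\label{prop:cycle}
With $F_H=ebs$, the triple $(B,Y_A,F_H)$ is a Kasparov module. Its class
$[H]\in KK(B,A)$ is constant along norm-continuous paths of Hamiltonians.
\end{prop}
\begin{proof}
The representation of $B$ is graded because $e$ is compatible, and $F_H$ is compatible
because its three factors are. By \eqref{eq:ab},
$$
 F_H=(b-a)bs=b^2s+b|a|,
$$
which is self-adjoint. It is odd because $eF_H=bs$ is skew-adjoint. Finally
$F_H^2=F_H^*F_H=b^2$, so $1-F_H^2=a^2$. If $\{v_k\}$ is an orthonormal basis of $V$, then
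the elements $av_k$ generate $Y$ and $a^2y=\sum_k av_k\,(av_k\mid y)_A$. Thus $a^2$ is a
compact endomorphism of $Y$.

For a path of Hamiltonians, the same construction over $C([0,1],A)$ is a homotopy of
Kasparov modules.
\end{proof}

\begin{example}[The Fermi projection]\label{ex:fermi}
Let $G\subset\{1,T\}$ and $e=1$. Then $a=-P_\mu$ and $b=1-P_\mu$, where $P_\mu$ is the
Fermi projection. The Kasparov module is $(B,P_\mu E,0)$.
\end{example}

\subsection{The spectral triple}
Let $\Lambda=\bigwedge^*\F^d$, with parity grading $\epsilon$. If $\mathrm{ext}_j$ denotes
exterior multiplication by the $j$th basis vector, then
$\gamma^j=\mathrm{ext}_j+\mathrm{ext}_j^*$ and $\rho^j=\mathrm{ext}_j-\mathrm{ext}_j^*$ are
$2d$ anti-commuting odd unitaries, with $(\gamma^j)^2=1$ and $(\rho^j)^2=-1$. The
spectral triple of \cite{BCR} is
$$
 \lambda=\Big(\calA\hot C\ell_{0,d},\ \ell^2\otimes\Lambda,\ D=\sum_{j=1}^dX_j\otimes\gamma^j\Big),
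$$
where the $X_j$ are the position operators and $C\ell_{0,d}$ acts by the $\rho^j$. The
resolvent of $D$ is compact since $D^2=|X|^2$, and $D$ has bounded commutators with
finite-range operators. For $\F=\C$ a spinor module is used in \cite{BCR} in place of
$\Lambda$. The two triples correspond under the Morita equivalence of $\C\ell_d$ with $\C$
or $\C\ell_1$.

For $d\geq1$ let $x_0=(\frac12,\dots,\frac12)$, and let $F$ be multiplication by the
function
$$
 x\longmapsto|x-x_0|^{-1}\sum_{j=1}^d\big(x_j-\tfrac12\big)\gamma^j,\qquad x\in\Z^d.
$$
This is an odd self-adjoint unitary that anti-commutes with the $\rho^j$. For $d=0$ let
$F=0$. The function above differs from each of its translates, and from
$D(1+D^2)^{-1/2}$, by a function vanishing at infinity. Therefore $F$ commutes with $A$
modulo compact operators, and it represents $[\lambda]\in KK(A\hot C\ell_{0,d},\F)$.

\subsection{The Kasparov product and its kernel}
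Write $B_d=B\hot C\ell_{0,d}$ and $\calH=V\otimes\ell^2\otimes\Lambda$. The map
\begin{equation}\label{eq:identify}
 y\hot\xi\longmapsto y\otimes\epsilon^{\deg y}\xi
\end{equation}
identifies $Y\hot_A(\ell^2\otimes\Lambda)$ with the subspace
$\calY=\ol{a(V\otimes\ell^2)}\otimes\Lambda$ of $\calH$. It turns $x\hot1$ into
$x\otimes\epsilon^{\deg x}$ for a homogeneous operator $x$ on $Y$, and $1\hot\rho^j$ into
$1\otimes\rho^j$. The same formulas represent $B_d$ on all of $\calH$.

In this subsection we abbreviate $h\otimes\epsilon$ to $h$, and do the same for $e$, $a$,
$b$, $s$ and $F_H$. The algebraic relations between these operators are unchanged. The
grading of $\calY=\ol{a\calH}$ is $e$, and $F_H\hot1$ becomes $F_H=ebs$. We also use two
continuous functions of $a$ on $\calH$,
$$
 c=|a|^{1/2},\qquad w=\sgn(a)|a|^{1/2}.
$$
Both have range in $\calY$ and kernel $\Ker a$, and $cw=a$, $sc=w$, $sw=c$.

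The operators $h,e,a,b,w$ and $F$ are compatible with $B_d$, while $c$ commutes with $e$,
$b$ and $B_d$. We have $Fe=-eF$ exactly. Modulo compact operators, $F$ commutes with $c$
and anti-commutes with $b$ and $w$. We write $\equiv$ for equality modulo compact
operators.

\begin{lemma}\label{lem:product}
The product $[H]\hot_A[\lambda]$ is represented by $(B_d,\calY,\wt F)$, where
$\wt F=F_H+cFc$.
\end{lemma}
\begin{proof}
The operator $\wt F$ is self-adjoint, odd and compatible. On $\calY$ we have
$$
 \wt F^2=b^2+(ebw)Fc+cF(ebw)+cFc^2Fc\equiv b^2+a^2=1,
$$
since the two middle terms cancel modulo compacts. Hence $(B_d,\calY,\wt F)$ is a
Kasparov module.

Let $F'$ be an operator on $\calY$ representing the product, as provided by (K1). We
apply the connection condition to the elements $|a|^{1/2}v\in Y$, where $v$ runs through
a basis of $V$ of eigenvectors of the reference. Its sign is absorbed by
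\eqref{eq:identify}, and it says that $F'c\equiv cF$ as maps $\calH\to\calY$. Thus
$F'(cFc)\equiv cF^2c\equiv c^2$, and taking adjoints gives $(cFc)F'\equiv c^2$. Therefore
$$
 \wt FF'+F'\wt F\equiv(F_HF'+F'F_H)+2c^2.
$$
The right-hand side is positive modulo compacts, by the positivity condition in (K1). By
(K2), $\wt F$ and $F'$ define the same class.
\end{proof}

Put $\Phi=F$ if $d\geq1$ and $\Phi=e$ if $d=0$. In both cases $\Phi$ is a compatible
self-adjoint unitary. Since $(h+\Phi)h=\Phi(h+\Phi)$, the kernel of $h+\Phi$ is invariant
under $h$. It is a graded $B_d$-module, with grading $-h=\Phi$.

\begin{lemma}\label{lem:kernel}
The operator $ew$ restricts to an isomorphism $\Ker(h+\Phi)\to\Ker\wt F$ of graded
$B_d$-modules.
\end{lemma}
\begin{proof}
Let $L=eb+Fa$, an operator on $\calH$. Then
\begin{equation}\label{eq:two}
 2L=(e+F)(h+\Phi),\qquad \wt Fw=ebc+cFa=cL.
\end{equation}
The first equation is \eqref{eq:identity} when $d\geq1$, and is immediate when $d=0$. As
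$(e+F)^2=1+F^2$ is invertible, $\Ker L=\Ker(h+\Phi)$. By the second equation, $w$ maps
$\Ker L$ into $\Ker\wt F$.

On $\Ker a=\Ker w$ we have $b=e$, so $L$ is the identity there. Hence $w$ is injective on
$\Ker L$.

For surjectivity let $\psi\in\Ker\wt F$, so that $F_H\psi=-cFc\psi$. The operator
$F_Hc=ebw$ on $\calH$ is self-adjoint, and so equals $wbe$. Therefore
$$
 \psi=F_H^2\psi+a^2\psi=w\,(ca-beFc)\psi.
$$
Write this as $\psi=w\phi$, and put $\eta=L\phi$. By \eqref{eq:two} we have
$c\eta=\wt F\psi=0$. So $\eta\in\Ker a$, and thus $L\eta=\eta$ and $w\eta=0$. It follows
that $\phi-\eta\in\Ker L$ and $w(\phi-\eta)=\psi$.

We have shown that $w$ is a bijection between the two kernels. So is $ew$, because $e$
preserves $\Ker\wt F$. Being a product of two compatible operators, $ew$ commutes with
$B_d$. Finally $ew=(b-a)w=-w(b+a)=-wh$, which gives $e(ew)=(ew)(-h)$. Hence $ew$
intertwines the gradings.
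\end{proof}

Combining these results gives the main theorem.

\begin{thm}\label{thm:main}
Let $H$ satisfy Assumption \ref{assumption}. Then $\Ker(\sgn(H)\otimes\epsilon+\Phi)$ is a
finite-dimensional $B_d$-module, graded by $\Phi$, and
\begin{equation}\label{eq:main}
 [H]\hot_A[\lambda]=\big[\Ker\big(\sgn(H)\otimes\epsilon+\Phi\big)\big]\in KK(B_d,\F).
\end{equation}
This class is a homotopy invariant of $H$, and for $d\geq1$ it does not depend on the
reference.

If $H$ has symmetry type $n$, then $[H]\in KK(B,A)\cong KK(C\ell_{n,0},A)$, and
\eqref{eq:main} is the Atiyah--Bott--Shapiro class of the kernel in $KO_{n-d}(\R)$ or
$K_{n-d}(\C)$. Thus the index pairing of $[H]$ with $\lambda$ realises the periodic table.
\end{thm}
\begin{proof}
The operator $\wt F$ is self-adjoint with $\wt F^2\equiv1$. Its kernel is therefore
finite-dimensional, and $\sgn(\wt F)\equiv\wt F$. On the orthogonal complement of the
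kernel, $\sgn(\wt F)$ is an odd compatible self-adjoint unitary, which is a degenerate
cycle. Hence the class of $(B_d,\calY,\wt F)$ is $[\Ker\wt F]$, and \eqref{eq:main}
follows from Lemmas \ref{lem:product} and \ref{lem:kernel}. (The isomorphism in
Lemma \ref{lem:kernel} is made unitary by polar decomposition.)

The left-hand side of \eqref{eq:main} is a homotopy invariant by
Proposition \ref{prop:cycle}, and for $d\geq1$ the right-hand side does not involve $e$.
By Proposition \ref{prop:symmetry}, $B$ and $B_d$ are graded Morita equivalent to
$C\ell_{n,0}$ and $C\ell_{n,d}$. The remaining statements then follow from (K3).
\end{proof}

\subsection{Projective modules}
The symmetry classes of \cite[\S3.3]{BCR} are Kasparov modules with zero operator. Some
of them carry a matrix or Clifford factor in the coefficient algebra. The standard
isomorphisms of $KK$-groups remove this factor or move it to the left, and the operator
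remains zero. The next result therefore applies to all of them, and gives the product
formula and the Clifford index of \cite[\S3.5]{BCR}.

\begin{cor}\label{cor:projective}
Let $(B,Z_A,0)$ be a Kasparov module on which $B$ acts unitally. Then
$Z\cong P(V\otimes A)$ for a finite-dimensional graded $B$-module $V$ and an even
projection $P$ commuting with $B$. For any such presentation,
$$
 [Z]\hot_A[\lambda]=[(B_d,P\calH,PFP)]=[\Ker(PFP)],
$$
the kernel being taken in $P\calH$. If $P$ preserves $\Dom D$ and $[D,P]$ is bounded, the
same holds with $PDP$ in place of $PFP$.
\end{cor}
\begin{proof}
The identity of $Z$ is compact, so $Z$ has finitely many homogeneous generators as an
$A$-module. Let $V\subset Z$ be the $B$-module they generate, with an inner product making
it a graded $*$-representation. The multiplication map $q:V\otimes A\to Z$ is adjointable,
even, $B$-linear and onto. Then $q^*(qq^*)^{-1/2}$ is an isometry, and we let $P$ be its
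range projection.

Let $e$ be the grading of $V$ and take $H=e(1-2P)$. Then $a=-eP$ and $b=e(1-P)$. Hence
$Y\cong Z$, $F_H=0$ and $\wt F=PFP$, and the formula follows from Lemma \ref{lem:product}
and the proof of Theorem \ref{thm:main}.

If $[D,P]$ is bounded, then $PDP+(1-P)D(1-P)$ is a bounded perturbation of $D$. By (K4),
the bounded transform of $PDP$ is a compact perturbation of $PFP$. It is self-adjoint,
odd and compatible, so its class is again that of its kernel.
\end{proof}

\begin{remark}[Why the operator $F_H$ is needed]\label{rem:vanishing}
Let $G=\{1,S\}$, and let $(\C\ell_1,Z_A,0)$ be as in the corollary, with grading $e$. Then
$iR_Se$ is an odd self-adjoint unitary that anti-commutes with $R_S$. It is compact,
because the identity of $Z$ is. The cycle is thus a compact perturbation of a degenerate
one, and its class is zero. In particular the sublattice class of \cite{BCR}, read as an
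element of $K_1(A)$, pairs into the correct group but always with value zero. The class
$[H]$ takes every value, by Proposition \ref{prop:onto} below.
\end{remark}

\subsection{A remark on disorder}
Assumption \ref{assumption} allows $A$ to be a crossed product $C(\Omega)\rtimes\Z^d$,
twisted if $\F=\C$, in the representation $\pi_\omega$ attached to a point $\omega$ of a
compact metrisable configuration space. The reference depends only on $V$, so that of a
clean gapped model serves for all its disordered versions.

The class $[H]$ does not involve $\omega$. Conjugating by a translation changes $F$ by a
compact operator, so the pairing is constant on orbits in $\Omega$. It is also locally
constant, since $F$ defines a Kasparov module on $\ell^2(\Z^d,C(\Omega))\otimes\Lambda$ and
the pairing is the value at $\omega$ of a $K$-theory class of $C(\Omega)$. For an ergodic
measure it is therefore almost surely constant.

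\section{Applications}\label{sec:applications}

\subsection{Two models}
We write $U_1,\dots,U_d$ for the shifts that generate $C^*(\Z^d)$.

\begin{example}[Odd time reversal in dimension two]
Let $G=\{1,T\}$, $R_T^2=-1$ and $d=2$. A graded $B_2$-module is a module over
$\HH\otimes C\ell_{1,2}\cong M_4(\C)$. Its class in $KO_2(\R)\cong\Z_2$ is the parity of
its number of irreducible summands, each of which has real dimension $8$. By
Example \ref{ex:fermi} we have $\wt F=P_\mu FP_\mu$. On $\Lambda\otimes\C$ the operator $F$
is two copies of $\big(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\big)$, where $u$ is
the phase of $(X_1-\frac12)+i(X_2-\frac12)$. Moreover $R_T$ exchanges the kernels of
$P_\mu uP_\mu$ and $P_\mu u^*P_\mu$ in the range of $P_\mu$. The pairing is therefore
$\dim_\C\Ker(P_\mu uP_\mu)\bmod2$, the invariant of \cite{SB}.
\end{example}

\begin{example}[The dimerised chain]\label{ex:chain}
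Let $d=1$, $B=C\ell_{1,0}$ and $V=\F^2$. For the generator of $B$, the reference and the
Hamiltonian we take
$$
 \kappa=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 e=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 H=-\begin{pmatrix}0&U_1\\U_1^*&0\end{pmatrix}.
$$
Then $H=\sgn(H)$ preserves the plane $W_x$ spanned by $v_1\otimes\delta_{x+1}$ and
$v_2\otimes\delta_x$, where $v_1,v_2$ is the standard basis of $V$. The space $\calH$ is the
direct sum of the spaces $W_x\otimes\Lambda$.

For $x\neq0$ we have $F=\pm1\otimes\gamma^1$ on $W_x\otimes\Lambda$, so there
$(H\otimes\epsilon+F)^2=2$. On the four-dimensional space $W_0\otimes\Lambda$, the operators
$H\otimes\epsilon$ and $F$ have matrices $-e\otimes\epsilon$ and $\kappa\otimes\gamma^1$.
These are commuting involutions with traceless product, so their sum has a
two-dimensional kernel. This is an irreducible graded $C\ell_{1,1}$-module, and the
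pairing generates $KK(C\ell_{1,1},\F)\cong\Z$.
\end{example}

\subsection{The range of the pairing}\label{subsec:onto}
Let $A=C^*(\Z^d)$ and let $M$ be a finite-dimensional graded $B_d$-module. Write $e$ for
its grading and $\nu_1,\dots,\nu_d$ for the generators of $C\ell_{0,d}$. We take $V=M$, with
reference $e$, and define the self-adjoint compatible operator
$$
 H_M=\frac12\sum_{j=1}^d\nu_j\otimes(U_j-U_j^*)
   +e\otimes\Big(d-1-\frac12\sum_{j=1}^d(U_j+U_j^*)\Big).
$$

\begin{prop}\label{prop:onto}
The operator $H_M$ is invertible, and $[H_M]\hot_A[\lambda]=\pm[M]$ with a sign independent
of $M$. Hence every element of every group in the periodic table is the pairing of a
nearest-neighbour Hamiltonian of the corresponding symmetry type and dimension.
\end{prop}
\begin{proof}
For $d=0$ we have $H_M=-e$, and the kernel in \eqref{eq:main} is $M$. Let $d\geq1$. We
Fourier transform, so that $U_j=\exp(\sqrt{-1}\,k_j)$. When $\F=\R$ this involves
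complexifying $M$, and the real elements are the functions with $\ol{f(k)}=f(-k)$. Put
$\sigma_j=\sqrt{-1}\,\nu_j$. Then $e,\sigma_1,\dots,\sigma_d$ are anti-commuting self-adjoint
unitaries, and
$$
 H_M(k)=\sum_j\sin(k_j)\,\sigma_j+\Big(d-1-\sum_j\cos k_j\Big)e.
$$
On the open cube $(-\pi,\pi)^d$ define
$$
 Q=\sum_j\tan(k_j/2)\,\sigma_j,\qquad h'=\frac{2Q+(Q^2-1)e}{1+Q^2}.
$$
The scalar function $Q^2$ tends to infinity at the boundary of the cube. Setting $h'=e$
there gives a compatible self-adjoint unitary in $\End(M)\otimes A$.

The coefficient of $\sigma_j$ in $h'$ is a non-negative multiple of $\sin k_j$. So for
$0\leq t<1$, the matrix $(1-t)H_M(k)+th'(k)$ can be singular only where every $\sin k_j$
vanishes. At such a point the coefficients of $e$ in $H_M$ and $h'$ are both negative if
$k=0$, and both positive otherwise. Hence $H_M$ is invertible and $[H_M]=[h']$.

For the Hamiltonian $h'$ we compute
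$$
 a=\frac{Q-e}{1+Q^2},\qquad |a|=(1+Q^2)^{-1/2},\qquad eb=Qa.
$$
Thus $F_{h'}=Q(1+Q^2)^{-1/2}$ and $Y=M\otimes J$, where $J\subset A$ is the ideal of
functions vanishing on the boundary of the cube. The formula for $Q$ also defines an
unbounded Kasparov module on $J\hot C\ell_{0,d}$, with class
$\beta_d\in KK(\F,A\hot C\ell_{0,d})$, and we have shown that
$[H_M]=\beta_d\hot_{C\ell_{0,d}}[M]$.

Both $Q$ and $D$ are sums of $d$ anti-commuting operators in one variable each. By (K4),
$\beta_d$ and $[\lambda]$ are the $d$-fold exterior powers of their one-dimensional
versions $\beta_1$ and $[\lambda_1]$. Let
$$
 m=\beta_1\hot_{C^*(\Z)}[\lambda_1]\in KK(C\ell_{0,1},C\ell_{0,1})=\Z.
$$
Associativity of the product and commutativity of the exterior product give
$$
 [H_M]\hot_A[\lambda]=\pm\big(\beta_d\hot_A[\lambda]\big)\hot_{C\ell_{0,d}}[M]=\pm m^d\,[M],
$$
where the signs come from reordering Clifford generators. Example \ref{ex:chain} is the
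Hamiltonian $H_M$ for $d=1$ and
$\nu_1=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$, and its pairing generates
$\Z$. Therefore $m=\pm1$. The last statement follows from (K3) and
Proposition \ref{prop:symmetry}.
\end{proof}

\appendix
\section{Facts from Kasparov theory}
The following standard results hold over both $\R$ and $\C$. See \cite{Kasparov,Schroder}
for the real theory. All algebras are separable, and all left actions are unital.

\medskip\noindent\textbf{(K1) The product}
(\cite[Appendix A]{CoSk}, \cite[\S18.4]{Blackadar}).
Let $(B,Y_A,F_1)$ and $(A\hot C\ell_{0,d},\calH_2,F_2)$ be Kasparov modules, with $\calH_2$ a
Hilbert space. Their product is represented by a Kasparov module
$(B\hot C\ell_{0,d},Y\hot_A\calH_2,F')$ with the following two properties.
\begin{itemize}
\item \emph{Connection.} For homogeneous $y\in Y$, the map
$\xi\mapsto F'(y\hot\xi)-(-1)^{\deg y}\,y\hot F_2\xi$ is compact.
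\item \emph{Positivity.} The operator $(F_1\hot1)F'+F'(F_1\hot1)$ is positive modulo
compacts.
\end{itemize}

\medskip\noindent\textbf{(K2) Comparison of cycles}
(\cite[Lemma 11]{Skandalis}, \cite[Proposition 17.2.7]{Blackadar}).
Suppose two Kasparov modules differ only in their operators $F'$ and $F''$. If
$F'F''+F''F'$ is positive modulo compacts, then they have the same class.

\medskip\noindent\textbf{(K3) Clifford modules}
(\cite{ABS,AS}, \cite[\S\S5--6]{Kasparov}).
The $KK$-groups are invariant under graded Morita equivalence, and under tensoring both
arguments with the same Clifford algebra. The graded Morita class of $C\ell_{r,s}$ depends
only on $r-s$, taken modulo $8$ over $\R$ and modulo $2$ over $\C$. A finite-dimensional
graded $C\ell_{r,s}$-module $M$, with the zero operator, has a class
$[M]\in KK(C\ell_{r,s},\F)$, and every class is of this form. If
$\hat{\mathfrak M}_{r,s}$ is the Grothendieck group of these modules and $i^*$ denotes
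restriction, then $M\mapsto[M]$ induces
$$
 \hat{\mathfrak M}_{r,s}/i^*\hat{\mathfrak M}_{r+1,s}\cong KK(C\ell_{r,s},\F)\cong
 \begin{cases}KO_{r-s}(\R),&\F=\R,\\ K_{r-s}(\C),&\F=\C.\end{cases}
$$
The groups $KO_j(\R)$ for $j=0,\dots,7$ are $\Z,\Z_2,\Z_2,0,\Z,0,0,0$, and the groups
$K_j(\C)$ for $j=0,1$ are $\Z,0$.

\medskip\noindent\textbf{(K4) Unbounded cycles and exterior products}
(\cite{BJ}, \cite[\S4]{Kasparov}).
The class of an unbounded Kasparov module with operator $D$ is that of its bounded
transform $D(1+D^2)^{-1/2}$. A bounded self-adjoint perturbation of $D$ changes the
bounded transform by a compact operator. The exterior product of two unbounded modules is
represented by $D_1\hot1+1\hot D_2$. The Kasparov product is associative, and the exterior
product is commutative up to the flip of graded tensor factors. Apart from the
definition of $[\lambda]$, these facts are used only in Corollary \ref{cor:projective} and
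Proposition \ref{prop:onto}.

\end{document}
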